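# A Short Proof of the Depth Bound for Online Multi-Level Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Feldman, Naor and Talmon proved that online multi-level aggregation with deadlines admits an $O(D)$-competitive algorithm on trees of depth $D$. We give a self-contained proof of about one page. It works directly on arbitrary trees and yields the ratio $D$, the best known in terms of depth. The algorithm passes money down the tree. The analysis colours some payments red by a one-line test and shows that no vertex retains more red money than the optimum spends on it. The same argument also handles penalties and waiting costs.

## 1. Introduction

### The problem

We are given a tree $T$ with root $r$ and nonnegative edge costs. Its depth $D$ is the largest number of edges on a path from $r$ to a leaf. For $v\ne r$, let $c(v)$ be the cost of the edge from $v$ to its parent. Let $T_v$ be the subtree consisting of $v$ and its descendants.

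Finitely many requests arrive over time. A request $q$ has a vertex $w_q$, an arrival time $a_q$ and a deadline $d_q\ge a_q$. At any time we may *transmit* a subtree $S$ containing $r$, at cost $\sum_{v\in S\setminus\{r\}}c(v)$. We then also say that each vertex of $S$ is transmitted. Request $q$ is *served* if $w_q$ is transmitted during $[a_q,d_q]$. The goal is to serve all requests at minimum total cost.

At time $t$, an online algorithm knows the requests with $a_q\le t$. We write ALG for its cost and OPT for the optimal offline cost.

**Theorem 1.** *There is a deterministic online algorithm with $\mathrm{ALG}\le D\cdot\mathrm{OPT}$ on every instance of depth $D$.*

This implies the main theorem of Buchbinder et al. [6]. It also covers vertex-weighted trees with $D$ levels: add a new root above the old one and move each weight to the edge above it.

### Previous results

Bienkowski et al. [4] introduced the problem and obtained the ratio $D^22^D$. The known linear bounds are as follows.

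| Source | Ratio | Method of proof |
|---|---|---|
| Buchbinder, Feldman, Naor, Talmon [6] | $6(D+1)$ | An exchange argument that rebuilds the optimum on trees with geometrically decreasing costs, followed by a decomposition of general trees |
| McMahan [9] | $D$ | Charges passed recursively, from above and below, to "critically overdue" vertices |
| Lin, Turoczy [8] | $e(D+1)$ | A two-stage algorithm with timers and stored investment sets, an inductive amortization, and a separate charging scheme |
| Ahmadian, Chawla, Kumar, Purohit, Zhang [1] | $D$ | A configuration LP, a dual solution built recursively in hindsight, and a time-dependent packing that proves its feasibility |

The best known lower bounds are constants: $2$ at depth two [5], and $4$ on paths of unbounded depth [4]. There is also an $O(\log n)$ upper bound for trees with $n$ vertices [3]. For waiting costs in place of deadlines, Azar and Touitou [2] obtained $O(D^2)$, and Ahmadian et al. [1] improved this to $2D$.

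### What is new

The contribution is the analysis. The ratio is not new, and the algorithm is a streamlined form of the budget algorithms in [1, 2, 9], which descend from [6].

For these algorithms it is easy to bound the cost by $D$ times the money put into the tree (Lemma 2). The difficulty is to bound that money by OPT. **Lemma 3 does this with one definition and one counting argument at a single vertex.** It needs no transformation of the tree, modification of the optimum, linear program, or recursive charging procedure.

Several ingredients have precedents:

- Cutting a vertex's history into phases and summing the excesses of a flow comes from [2], where the flow is built by a colour-propagation procedure.
- Comparing a deadline with the optimum's next visit to a vertex underlies the overdue vertices of [4, 9].
- The fact that a request left waiting forces a budget to be spent on more urgent requests is used in [1, 6].

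Our observation is that the required flow can be written down explicitly, by a test that looks at one payment at a time.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is an extension.

## 2. The algorithm

The root has unlimited money. Every other vertex has a purse, initially empty. A request is *pending* if it has arrived and has not been served.

Whenever the current time $t$ is the deadline of a pending request, the algorithm runs a *round*, which grows a subtree $S$ starting from $S=\{r\}$. A request stops being pending as soon as its vertex is in $S$. During the round:

- the root is *ready* if some pending request has deadline $t$;
- a vertex $v\in S\setminus\{r\}$ is *ready* if it has money and $T_v$ contains a pending request.

> **Rule.** While there is a ready vertex, choose any such vertex $v$. Let $q$ be a pending request in $T_v$ with the earliest deadline, and let $u$ be the first vertex outside $S$ on the path from $v$ to $w_q$. Move money from $v$ to $u$ until $v$ has none left or $u$ holds $c(u)$. If $u$ now holds $c(u)$, add $u$ to $S$.

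We call such a step a *payment from $v$ to $u$ for $q$*. A vertex that joins $S$ keeps the money it has collected, and this is what it spends. When no vertex is ready, the algorithm transmits $S$ and discards any money left in the purses of $S\setminus\{r\}$. The other purses keep their contents.

Each step either adds a vertex to $S$ or empties the purse of a vertex in $S$, which receives nothing more in that round. So a round takes at most $2n$ steps on a tree with $n$ vertices. When it ends, the root is not ready. Hence every deadline is met, and there is at most one round at any time.

If the algorithm transmits $v\neq r$ at times $t_1<\dots<t_m$, the *phases* of $v$ are the intervals
$$(-\infty,t_1],\ (t_1,t_2],\ \dots,\ (t_m,\infty).$$
If $m=0$, the only phase is $(-\infty,\infty)$. In each phase $v$ receives at most $c(v)$, and it receives exactly $c(v)$ if the phase ends with a transmission.

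## 3. The proof

Let $P$ be the total amount of all payments, and let $B$ be the total amount paid by the root. Theorem 1 follows from the next two lemmas.

**Lemma 2.** $\mathrm{ALG}\le P\le D\cdot B$.

*Proof.* Each transmission of a vertex $v\ne r$ costs $c(v)$ and ends a phase in which $v$ received $c(v)$. So $\mathrm{ALG}\le P$. All money starts at the root, and every payment moves it strictly downward. Each portion of it is therefore paid at most $D$ times, so $P\le DB$. ∎

**Lemma 3.** $B\le\mathrm{OPT}$.

*Proof.* Fix an optimal solution, and let $k(v)$ be the number of times it transmits $v$. Thus $\mathrm{OPT}=\sum_{v\ne r}k(v)c(v)$.

> A payment made to $u$ at time $s$ for request $q$ is **red** if the optimum does not transmit $u$ during $(s,d_q]$.

Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the total amounts of the red payments received and made by $v$. Every payment by the root is red, because it has $d_q=s$. Counting red payments once by recipient and once by payer gives
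$$\sum_{v\ne r}\mathrm{in}(v)\;=\;B+\sum_{v\ne r}\mathrm{out}(v).\tag{1}$$
It therefore suffices to show, for each $v\ne r$, that
$$\mathrm{in}(v)\;\le\;k(v)c(v)+\mathrm{out}(v).\tag{2}$$

The optimum transmits $v$ in at most $k(v)$ phases of $v$. These phases contribute at most $k(v)c(v)$ to $\mathrm{in}(v)$.

Consider any other phase in which $v$ receives a red payment, say at time $s$ for request $q$. Let $t<s$ be the left endpoint of the phase. The optimum does not transmit $v$ during $(t,s]$, by the choice of phase. Nor does it transmit $v$ during $(s,d_q]$, since the payment is red. Transmitting a descendant of $v$ requires transmitting $v$, so
$$\text{the optimum transmits no vertex of }T_v\text{ during }(t,d_q].\tag{3}$$

But the optimum serves $q$, and $w_q\in T_v$. Hence $a_q\le t$. In particular $t$ is finite, so the algorithm transmitted $v$ at time $t$. Since $q$ is still pending at time $s$, it was pending throughout the round at time $t$.

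That round ended with $v$ not ready, so $v$ paid out its whole purse of $c(v)$. These payments went to vertices of $T_v$, for requests with deadlines at most $d_q$. By (3), they are all red.

Thus the phase contributes at most $c(v)$ to $\mathrm{in}(v)$, while the round at its left endpoint contributes $c(v)$ to $\mathrm{out}(v)$. Different phases have different left endpoints, so (2) follows. ∎

This completes the proof of Theorem 1.

**Remark.** When deadlines are distinct, the deadline algorithm of [1] is the Rule with a particular order of choosing ready vertices. McMahan's Waterfall algorithm [9] differs in spreading each payment over all vertices outside $S$ on the path from $v$ to $w_q$. Neither lemma depends on which vertices of that path are paid, so the proof covers Waterfall too. This confirms the bound of [9], which the authors of [8] report being unable to verify.

## 4. Extension to penalties and waiting costs

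Suppose that each request $q$ may be left unserved at a penalty $\pi_q\in(0,\infty]$, revealed on arrival. Change the algorithm in one way: as soon as the payments for $q$, over all payers and all rounds, total $\pi_q$, stop the current payment and *drop* $q$. A dropped request is never pending again. Rounds still terminate, because each request is dropped at most once.

**Theorem 4.** *With penalties, $\mathrm{ALG}\le 2D\cdot\mathrm{OPT}$.*

*Proof.* Every request that the algorithm leaves unserved has been dropped, so its penalties total at most $P$. As in Lemma 2, its transmissions cost at most $P$, and $P\le DB$. It remains to show that $B\le\mathrm{OPT}$.

Define red payments as before, so that (1) holds. Let $\Pi$ be the total penalty of the optimum. Let $\mathrm{in}'(v)$ be the part of $\mathrm{in}(v)$ paid for requests that the optimum serves. The payments for all other requests total at most $\Pi$.

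The proof of (2) required the optimum to serve only the request $q$ of the *incoming* payment. It therefore shows that $\mathrm{in}'(v)\le k(v)c(v)+\mathrm{out}(v)$. By (1),
$$B\;\le\;\Pi+\sum_{v\ne r}\bigl(\mathrm{in}'(v)-\mathrm{out}(v)\bigr)\;\le\;\Pi+\sum_{v\ne r}k(v)c(v)\;=\;\mathrm{OPT}.\qquad∎$$

In the waiting-cost model, every request must be served but has no deadline. A request arriving at time $a$ reveals a function $f$ and incurs the cost $f(t)$ if it is first served at time $t\ge a$. We assume that $f$ is continuous, nondecreasing and unbounded, with $f(a)=0$.

A standard reduction from waiting costs to penalties, used for caching in [7], now recovers the $2D$ bound of [1] in this model up to an arbitrarily small loss.

**Corollary 5.** *For every $\varepsilon>0$ there is a deterministic $(2D+\varepsilon)$-competitive algorithm for waiting costs.*

*Proof.* Suppose the $j$-th request ($j\ge1$) arrives at vertex $w$ at time $a$ with function $f$. Let $L_j\le\mathrm{OPT}$ be the cost of the path from $r$ to $w$. If $L_j=0$, serve the request at once for free.

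Otherwise put $N=\lceil 2^j/\varepsilon\rceil$ and $\delta_j=L_j/N$, and choose times $d_1<\dots<d_N$ with $f(d_i)=i\delta_j$. Replace the request by $N$ requests at $w$ with windows $[a,d_i]$. Give them penalty $\delta_j$ for $i<N$ and penalty $\infty$ for $i=N$. Run the algorithm of Theorem 4 on the resulting instance.

If a schedule first serves the original request at a time $t\le d_N$, the penalties of its replacements total between $f(t)-\delta_j$ and $f(t)$. Moreover, any schedule can be made to meet the deadline $d_N$ at no extra cost: waiting longer costs at least $L_j$, which pays for serving the request alone on arrival.

So the new instance has optimum at most OPT, and the algorithm's true cost is at most
$$2D\cdot\mathrm{OPT}+\sum_j\delta_j\;\le\;(2D+\varepsilon)\,\mathrm{OPT}.\qquad∎$$
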